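# Homogenization of resonant point dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of light by an ideal gas of about $N$ identical two-level atoms, modelled as point dipoles with a common axis and independent positions. The polarizability is of order $1/N$, with no restriction on its sign or size on this scale, and no minimal distance is imposed. We prove that, as $N\to\infty$, the cloud obeys the macroscopic Maxwell equations, with a susceptibility $\chi$ which is a universal function of the detuning per unit density. Our main result is that $\chi$ extends continuously to every nonzero real detuning, with strictly positive imaginary part, and that its spectral measure is absolutely continuous. Thus the pole predicted by the Lorentz–Lorenz formula does not exist, and positional disorder alone turns a gas of lossless atoms into an absorbing dielectric.

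## 1. Introduction

The derivation of the refractive index from the polarizability of atoms is among the oldest homogenization problems. Its classical answer is the Lorentz–Lorenz, or Clausius–Mossotti, formula. Corrections due to disorder have been computed by density expansions since Kirkwood [Ki36], see e.g. [MCD95]. Near an atomic resonance these expansions have no small parameter, and simulations of dense cold gases contradict the classical formula [JR16, S+16, S+17]. In particular, the formula gives a maximal index that grows like the square root of the density. Andreoli, Gullans, High, Browaeys and Chang [AGHBC21] found numerically that the spectra instead collapse onto one curve, with maximum about $1.7$. They explained this by a heuristic renormalization of close pairs.

We consider the model of [AGHBC21], namely the Foldy–Lax system

$$\alpha^{-1}d_j=f(x_j)+\sum_{i\ne j}G_k(x_j-x_i)\,d_i. \tag{1.1}$$

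Here $d_j$ is the dipole moment of the atom at $x_j$ along a fixed axis, $\alpha$ is its polarizability, $f$ is the incident field, and $G_k$ is the corresponding entry of the Maxwell Green tensor.

With the Green function of a Schrödinger operator in place of $G_k$, this is the equation for the charges of a system of point interactions. Its limit for $\alpha^{-1}\sim N$ was found by Figari, Holden and Teta [FHT88] for random centers. Cafiero, Correggi and Fermi [CCF26] recently obtained it by $\Gamma$-convergence, for separated centers and strengths of one sign. They point out that new phenomena may occur without these two conditions. For light the difficulty is present at leading order, since $G_k$ has a $|x|^{-3}$ singularity and each atom feels its nearest neighbor as strongly as the whole cloud.

The closest rigorous results we know concern dilute random inclusions [Al16, DG16, DG22], or deterministic arrays of separated particles [CS21, CGS23], and they lead to formulas of Clausius–Mossotti type. The effective coefficient of a random composite is a Stieltjes transform [GP83], but this fact gives no control at a given point of the spectrum. We know of no earlier theorem for the resonant gas.

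We first prove homogenization for (1.1) with an arbitrarily small loss. We then prove a limiting absorption principle for the effective susceptibility. The usual spectral averaging is unavailable, because the atoms are identical and the system is not monotone in any random parameter. Instead we trade the loss for a small change in the probability of certain close pairs. This is reminiscent of Lloyd's model [Ll69], where Cauchy disorder equals an imaginary energy. The picture of close pairs as detuned atoms is that of [AGHBC21].

We do not prove their whole prediction. We obtain the limiting curve and show that it is finite and continuous except possibly at zero detuning. At that single point we exclude a pole, but we do not prove boundedness.

Section 2 contains the model, the mechanism and the statements. Section 3 collects facts on Schur complements, clusters and the macroscopic equation. The proofs are in Section 4.

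## 2. Setting and Main Results

Fix a wave number $k\ge0$. For $x\in\mathbb R^3\setminus\{0\}$ put

$$G_k(x):=(k^2+\partial_3^2)\frac{e^{ik|x|}}{4\pi|x|},\qquad T(x):=-G_0(x)=\frac{|x|^2-3x_3^2}{4\pi|x|^5},$$

and set $G_k(0):=ik^3/6\pi$, $T(0):=0$. The function $G_k+T$ is $O(|x|^{-1})$ near the origin. The field radiated by a compactly supported polarization density $P$ is

$$\mathcal G_kP:=-KP+(G_k+T)*P,$$

where $K=\mathrm{p.v.}\,T*{}+\frac13$ is the Fourier multiplier $\xi_3^2/|\xi|^2$. We recall that $K$ is bounded on $L^q$ for $1<q<\infty$ [St70], and that $K1_B=\frac13$ inside any ball $B$. Moreover $\operatorname{Im}G_k(x-y)$ is the kernel of $\mathcal W\mathcal W^*$, where

$$(\mathcal Wa)(x):=\frac{k^{3/2}}{4\pi}\int_{S^2}(1-n_3^2)^{1/2}e^{ikn\cdot x}a(n)\,dn,\qquad a\in L^2(S^2).$$

**Assumption 1** (Distribution of atoms). The positions form a Poisson process $\omega_N$ of intensity $NU$. The function $U\ge0$ is bounded, compactly supported and a.e. continuous, and $\Omega:=\{U>0\}$ has positive measure.

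**Assumption 2** (Polarizability). We have $\alpha^{-1}=-Nz-ik^3/6\pi$, with $\operatorname{Im}z\ge0$.

**Remark 2.1** (Assumptions). The term $k^3/6\pi$ is radiation damping. The number $\operatorname{Re}z$ is the detuning from resonance divided by the density, in suitable units, and $\operatorname{Im}z$ is a non-radiative loss. Lossless atoms have real $z$. The parameter $-z$ plays the role of the function $a$ in [CCF26].

With $p_j=Nd_j$, equation (1.1) becomes

$$(H_N-z)p=f|_{\omega_N},\qquad H_N:=-\tfrac1N\big(G_k(x_i-x_j)\big)_{ij}.$$

Since $\operatorname{Im}H_N\le0$, it is uniquely solvable for $z\in\mathbb C_+:=\{\operatorname{Im}z>0\}$. The microscopic polarization is $P_N:=\frac1N\sum_jp_j\delta_{x_j}$.

We first explain informally what to expect. If the $p_j$ were values of a smooth function, a Riemann sum would give $-zP=U(f+\mathcal G_kP+P/3)$. This is the equation

$$P=\chi(z/U)\,(f+\mathcal G_kP)\quad\text{in }\Omega \tag{2.1}$$

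with the Lorentz–Lorenz susceptibility $\chi_{\rm LL}(z)=-1/(z+\frac13)$. In fact the $p_j$ fluctuate at order one, and the bare response $-1/z$ must be replaced by that of an infinite gas:

$$g(z):=\lim_{L\to\infty}\frac{\mathbb E\langle1,(D-z)^{-1}1\rangle}{|B_L|},\qquad \chi:=\frac{g}{1-g/3}. \tag{2.2}$$

Here $D=(T(x_i-x_j))_{ij}$ is built on a Poisson process of intensity one in the ball $B_L$.

Two observations suggest that $g$ is regular on the real axis. Since $T$ is homogeneous of degree $-3$, changing $z$ is equivalent to changing the density. Passing from $E$ to $E+i\eta$ therefore amounts to removing $i\eta/E$ atoms per unit volume. Next, a very close pair near the cone $\{T=0\}$ acts as one scatterer, whose frequency can be tuned by tilting the pair. The response is analytic in this frequency, so a *real* signed mixture of pairs, given by a Hilbert transform, acts as $i$ atoms. The loss can thus be compensated by modifying the law of the positions.

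**Theorem 2.1** (Homogenization). *The limit (2.2) exists on $\mathbb C_+$, and $\chi(z)=\int(t-z)^{-1}d\nu(t)$ for a probability measure $\nu$ on $\mathbb R$. Let Assumptions 1 and 2 hold with $z\in\mathbb C_+$, and let $f$ be continuous. Then (2.1) has a unique solution $P\in L^2(\Omega)$, and for every continuous $f'$*

$$\int f'\,dP_N\xrightarrow[N\to\infty]{}\int_\Omega f'P\,dx\qquad\text{in }L^2(\mathbb P).$$

Equation (2.1) is the Lippmann–Schwinger form of Maxwell's equations with permittivity $I+\chi(z/U)\,e_3\otimes e_3$ in $\Omega$. The following is our main result.

**Theorem 2.2** (Limiting absorption principle).

1. *The function $\chi$ has a locally Hölder continuous extension to $\overline{\mathbb C_+}\setminus\{0\}$, which vanishes at infinity.*
2. *We have $\operatorname{Im}\chi(E)>0$ for every $E\in\mathbb R\setminus\{0\}$.*
3. *The measure $\nu$ is absolutely continuous on all of $\mathbb R$. In particular, $\sup_{E\in\mathbb R}|\chi(E+i\eta)|=o(1/\eta)$ as $\eta\downarrow0$.*

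For $k>0$, define the scattering matrices on $L^2(S^2)$ by $\mathcal S_N(z)a:=a+2i\mathcal W^*P_N$ and $\mathcal S(z)a:=a+2i\mathcal W^*P$, where the incident field is $f=\mathcal Wa$.

**Corollary 2.1** (Lossless atoms). *Let Assumptions 1 and 2 hold, with $k>0$ and $\inf_\Omega U>0$. For real $E\ne0$ the operator $\mathcal S_N(E)$ is unitary, whereas $\mathcal S(E)$ is well defined and satisfies $\|\mathcal S(E)a\|<\|a\|$ for all $a\ne0$. Nevertheless, for all $a,a'\in L^2(S^2)$ and $\phi\in L^1(\mathbb R)$,*

$$\int\phi(E)\langle a',\mathcal S_N(E)a\rangle\,dE\xrightarrow[N\to\infty]{}\int\phi(E)\langle a',\mathcal S(E)a\rangle\,dE\qquad\text{in }L^2(\mathbb P).$$

**Remark 2.2** (Refractive index). For a uniform gas of density $\rho$, the index $n=\sqrt{1+\chi}$ depends only on the detuning divided by $\rho$. This is the collapse observed in [AGHBC21]. By Theorem 2.2, $n$ is bounded outside any neighborhood of $z=0$, and in particular at the Lorentz–Lorenz pole $z=-\frac13$. The classical law $\max|n|\sim\sqrt\rho$ comes from evaluating $\chi_{\rm LL}$ on the line $\operatorname{Im}z\sim1/\rho$. On the same line, item 3 gives $\max|n|=o(\sqrt\rho)$.

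**Remark 2.3** (Limitations). Boundedness of $\chi$ near $z=0$, which means infinite polarizability on the scale $1/N$, remains open. The common axis of the dipoles is essential in our proof of Theorem 2.2, as it provides the cone $\{T=0\}$.

## 3. Preliminaries

We write $\omega+x$ for $\omega\cup\{x\}$, and we index vectors by the points themselves. We use the Mecke formula [LP18, Ch. 4]: for a Poisson process of intensity $\lambda$ and nonnegative or integrable $\Psi$,

$$\mathbb E\sum_{x_1,\dots,x_n\in\omega\text{ distinct}}\Psi(x_1,\dots,x_n;\omega\setminus\{x_1,\dots,x_n\})=\lambda^n\,\mathbb E\int\Psi(x_1,\dots,x_n;\omega)\,dx.$$

### 3.1. Adding points to a configuration

Let $w\in\mathbb C_+$ and let $\omega\subset\mathbb R^3$ be finite. Define

$$D_\omega:=(T(i-j))_{i,j\in\omega},\qquad p^\omega:=(D_\omega-w)^{-1}1,\qquad F(\omega):=\sum_jp_j^\omega,$$

$$\mathcal E_\omega(x):=1-\sum_jT(x-j)p^\omega_j,\qquad\Sigma(x,y):=\sum_{i,j}T(x-i)\big[(D_\omega-w)^{-1}\big]_{ij}T(j-y).$$

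Note that $\operatorname{Im}F=\operatorname{Im}w\,|p^\omega|^2$. Let $\mathcal C$ be a finite set disjoint from $\omega$, and let $q$ be the restriction of $p^{\omega\cup\mathcal C}$ to $\mathcal C$. Eliminating the unknowns in $\omega$ gives $(D_{\mathcal C}-w-\Sigma)q=\mathcal E_\omega$ on $\mathcal C$. This matrix has imaginary part at most $-\operatorname{Im}w$, and we obtain

$$|q|^2\le(\operatorname{Im}w)^{-2}\sum_{j\in\mathcal C}|\mathcal E_\omega(j)|^2,\qquad F(\omega\cup\mathcal C)-F(\omega)=\sum_{j\in\mathcal C}q_j\,\mathcal E_\omega(j). \tag{3.1}$$

We abbreviate $\mathcal E=\mathcal E_\omega$. After the insertion, the source and the old points produce the field

$$\mathcal E^{\mathcal C}(u):=1-\sum_{j\in\omega}T(u-j)p_j^{\omega\cup\mathcal C}=\mathcal E(u)+\sum_{j\in\mathcal C}\Sigma(u,j)q_j .$$

For one point $x$, put $m_x:=-w-\Sigma(x,x)$ and $q_x:=p_x^{\omega+x}$. Then

$$q_x=\frac{\mathcal E(x)}{m_x},\qquad\mathcal E^x(x)=-wq_x,\qquad\Delta_xF:=F(\omega+x)-F(\omega)=\frac{\mathcal E(x)^2}{m_x}.$$

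Logarithms of numbers in the closed lower half-plane are taken with argument in $[-\pi,0]$. Since $\Sigma$ is symmetric,

$$\mathcal E(x)\,\nabla_x\log m_x=-2\,\nabla(\mathcal E^x-\mathcal E)(x). \tag{3.2}$$

For two points $x,y$, let $(q_1,q_2)$ be their amplitudes in $\omega+x+y$, and put $b:=T(y-x)-\Sigma(x,y)$. The analogues of $m_y$ and $\mathcal E(y)$ for the configuration $\omega+x$ are

$$S:=m_y-b^2/m_x,\qquad\mathsf e:=\mathcal E(y)-bq_x=\mathcal E^x(y)-T(y-x)q_x. \tag{3.3}$$

They satisfy

$$q_1-q_x=-\frac{b}{m_x}\,\frac{\mathsf e}{S},\qquad-\operatorname{Im}S\ge\operatorname{Im}w\,\big(1+|b/m_x|^2\big). \tag{3.4}$$

The inequality follows by testing the $2\times2$ matrix on the vector $(-b/m_x,1)$.

### 3.2. Clusters

Fix a small $r_0>0$ and join points of $\omega$ at distance less than $2r_0$. The connected components $\mathcal C$ are the *clusters*. We write $|\mathcal C|$ for the number of points and $|p_{\mathcal C}|$ for the Euclidean norm of $p$ on $\mathcal C$. A unit cube meets a bounded number of clusters.

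Let $\varphi_x$ be the indicator of $B(x,r_0)$ normalized in $L^1$, and set $Jp:=\sum_jp_j\varphi_j$. As in [PV80, CCF26], we use the mean value property: $\langle\varphi_x,K\varphi_y\rangle=T(x-y)$ if $|x-y|\ge2r_0$. Hence

$$D_\omega=A+J^*KJ,\qquad\|Jp\|_{L^q}^q\le C^q\sum_{\mathcal C}|\mathcal C|^{q/2}|p_{\mathcal C}|^q\quad(1\le q<\infty), \tag{3.5}$$

where $A=\bigoplus A_{\mathcal C}$ is real symmetric and $A_{\mathcal C}$ depends only on $\mathcal C$.

Let $\Lambda$ be a ball of radius at least one. Its *cells* $Q$ are its intersections with the unit lattice cubes, and $Q(j)$ is the cell containing $j$. A cluster is *$\ell$-exceptional* if it contains two points at distance less than $2\ell$, or a point within $2\ell$ of the boundary of a cell.

**Lemma 3.1.** *Let $\omega\subset\Lambda$ be random, with a density $\varrho$ relative to the unit Poisson process such that $\varrho(\omega+x)\le\beta\varrho(\omega)$. Suppose that $v_0:=|B(0,2r_0)|\le(2e^3\beta)^{-1}$. Then, for all nonnegative functions $\Psi_Q$,*

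$$\mathbb E\sum_{\mathcal C}e^{2|\mathcal C|}\sum_{j\in\mathcal C}\Psi_{Q(j)}(\omega\setminus\mathcal C)\le C\,\mathbb E\sum_Q\Psi_Q(\omega).$$

*If the sum is restricted to $\ell$-exceptional clusters, $C$ may be replaced by $C\ell$.*

*Proof.* By the Mecke formula, clusters of size $n$ contribute at most $ne^{2n}\beta^nV_n/n!$ times $\mathbb E\sum_Q\Psi_Q$. Here $V_n$ bounds the volume of connected $n$-tuples with $x_1$ in a given cell. Summing over spanning trees gives $V_n\le n^{n-2}v_0^{n-1}$, and the series converges geometrically.

Now fix a tree and integrate over $x_1$ and the edge vectors. If $x_i$ is near the boundary of a cell, then $x_1$ is confined to a set of volume $C\ell$ once the edges are fixed. If $|x_i-x_j|<2\ell$, one edge on the path from $i$ to $j$ is confined to a ball of radius $2\ell$ once the others are fixed. So for exceptional clusters $V_n$ gains a factor $Cn^2\ell$. ∎

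We fix $r_0$ according to $\beta=\max\{8,\|U\|_\infty\}$.

### 3.3. The macroscopic equation

**Lemma 3.2.** *Let $\mathcal T$ be bounded on $L^2(\Omega)$ with $\operatorname{Im}\mathcal T\le0$, and let $\mathsf g$ be a function with $\operatorname{Im}\mathsf g\ge c|\mathsf g|^2$, $c>0$. Then $1+\mathsf g\mathcal T$ is invertible, and $\mathcal R[\mathsf g,\mathcal T]:=(1+\mathsf g\mathcal T)^{-1}\mathsf g$ has norm at most $1/c$. For fixed $c$, it is strongly continuous under a.e. convergence of $\mathsf g$.*

*Proof.* If $P=\mathsf g(f-s\mathcal TP)$ with $s\in[0,1]$, then

$$c\|P\|^2\le\operatorname{Im}\langle f-s\mathcal TP,P\rangle\le\|f\|\,\|P\|.$$

If $(1+s\mathsf g\mathcal T)u=h$, this applies to $P=u-h$ and $f=-s\mathcal Th$, so $\|u\|\le(1+\|\mathcal T\|/c)\|h\|$. Invertibility follows by the method of continuity. The last claim follows from the resolvent identity and dominated convergence, since $|\mathsf g|\le1/c$. ∎

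By the Cauchy–Schwarz inequality, the Stieltjes transform at $z$ of a measure of mass at most $u$ satisfies the hypothesis with $c=\operatorname{Im}z/u$. We apply the lemma to $\mathcal T_k:=-\mathcal G_k-\frac13$. In view of (2.2), equation (2.1) is equivalent to $P=\mathcal R[g(z/U),\mathcal T_k]f$.

## 4. Proofs

### 4.1. Proof of the homogenization theorem

We start with $k=0$. Put $L=N^{1/3}$ and $\omega=L\omega_N$. Then $\omega$ has intensity $U(\cdot/L)$ and $H_N=D:=D_\omega$. We may assume that $f$ and $f'$ have compact support, and we write $f_L=f(\cdot/L)$.

For random vectors, define $\|p\|_q^q:=L^{-3}\,\mathbb E\sum_{\mathcal C}|p_{\mathcal C}|^q$. By Lemma 3.1, these are $L^q$ norms for a measure of bounded mass, under which $|\mathcal C|$ has a bounded exponential moment.

Let $\Pi$ project on the clusters with $|\mathcal C|\le M$ and $\|A_{\mathcal C}\|\le M$. The other clusters are large or contain a close pair. By Lemma 3.1 their measure is at most $\epsilon_M$ for all $L\ge1$, where $\epsilon_M\to0$ as $M\to\infty$. Put $V=J^*KJ$ and $D_M:=A+\Pi V\Pi$.

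**Lemma 4.1.** *As $M\to\infty$, we have $\|e^{-itD}f_L-e^{-itD_M}\Pi f_L\|_2\to0$, uniformly in $L\ge1$ and locally uniformly in $t$. The same holds for the resolvents at any $z\in\mathbb C_+$.*

*Proof.* By (3.5), duality and the boundedness of $K$, the operator $|\mathcal C|^{-1/2}V|\mathcal C|^{-1/2}$ is bounded for $\|\cdot\|_q$, uniformly in $q\in[2,4]$. The $L^s$ norm of $|\mathcal C|^{1/2}$ is at most $C\sqrt s$. Hölder's inequality therefore gives

$$\|V\|_{q\to q'}\le C\,(1/q'-1/q)^{-1}\quad(2\le q'<q\le4),\qquad\|V-\Pi V\Pi\|_{3\to2}\le C\epsilon_M^{1/12}.$$

The group $e^{-itA}$ is isometric for all these norms. Following Ovsyannikov's classical argument, we expand $e^{-itD_M}$ in a Dyson series around it, and in the $n$-th term we go from $1/q=1/4$ to $1/q=1/3$ in $n$ equal steps. That term is bounded by $(Cn|t|)^n/n!$. Hence $\|e^{-itD_M}\|_{4\to3}\le C$ for $|t|\le t_0$, with $t_0>0$ independent of $L$ and $M$.

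Let $a_n$ be the supremum of $\|e^{-itD}-e^{-itD_M}\|_{4\to2}$ over $L\ge1$ and $|t|\le nt_0$. Duhamel's formula gives $a_1\le C\epsilon_M^{1/12}$. By truncation at height $R$, a vector with $\|p\|_3\le C$ splits as $p'+p''$ with $\|p'\|_4\le CR^{1/4}$ and $\|p''\|_2\le CR^{-1/2}$. Therefore

$$a_{n+1}\le a_1+CR^{1/4}a_n+CR^{-1/2}\qquad\text{for all }R>0,$$

and by induction each $a_n$ tends to zero as $M\to\infty$. Finally, $\|f_L\|_4\le C$ and $\|(1-\Pi)f_L\|_2\le C\epsilon_M^{1/4}$. The resolvents are Laplace transforms of the groups. ∎

**Proposition 4.1** (Truncated system). *For $0\le u\le\|U\|_\infty$ there is a Stieltjes transform $g_M(u,\cdot)$ of a measure of mass at most $u$ such that, for $z\in\mathbb C_+$,*

$$L^{-3}\sum_jf'_L(j)\big((D_M-z)^{-1}\Pi f_L\big)_j\xrightarrow[L\to\infty]{}\int f'\,\mathcal R[g_M(U,z),\mathcal T_0]f\qquad\text{in }L^2(\mathbb P).$$

*Proof.* By uniform continuity we may replace the source by $J^*f_L$. The vector $p=(D_M-z)^{-1}\Pi J^*f_L$ satisfies

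$$p=\Pi(A-z)^{-1}J^*(f_L-KJp). \tag{4.1}$$

Thus $Jp=(1+XK)^{-1}Xf_L$, where $X:=J\Pi(A-z)^{-1}J^*$. We have $\|X\|\le CM/\operatorname{Im}z$, and we first take $\operatorname{Im}z$ so large that $\|X\|\le1/4$.

We use stochastic unfolding [NV18]. Let $\hat\omega$ be a unit Poisson process on $\mathbb R^3\times[0,\|U\|_\infty]$, and realize $\omega$ as the set of $y$ such that $(y,s)\in\hat\omega$ and $s\le U(y/L)$. Let $\tau_y\hat\omega$ be the process seen from $y$. We represent a random field as $\tilde v(y/L,\tau_y\hat\omega)$, with $\tilde v\in L^2(\mathbb R^3)\otimes L^2(\mathbb P)$. Up to the factor $L^{3/2}$, this representation is unitary.

The operator $K$ becomes $\mathsf m(\xi/L+\kappa)$. Here $\mathsf m(\xi)=\xi_3^2/|\xi|^2$, the variable $\xi$ is dual to $x=y/L$, and $\kappa$ is the spectral variable of the translations on $L^2(\mathbb P)$. By ergodicity, the spectral projection on $\{\kappa=0\}$ is $\mathbb E$. Hence $K$ converges strongly to $K\mathbb E+K_\perp$, where $K_\perp:=\mathsf m(\kappa)1_{\kappa\ne0}$.

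The operator $X$ becomes $\tilde v\mapsto\int X^{L,x}_{\hat\omega}(h)\,\tilde v(x+h/L,\tau_h\hat\omega)\,dh$. Its kernel is bounded, has bounded support, and depends only on the points $(y,s)$ with $s\le U(x+y/L)$ and $y$ in a fixed ball. If $U$ is continuous at $x$, then a.s., for large $L$, these are the points with $s\le U(x)$. So $X$ converges strongly to $X_{U(x)}$, where $X_u$ is the corresponding operator on $L^2(\mathbb P)$ at constant density $u$.

By the Neumann series, the unfolded field $Jp$ converges in norm to the solution of

$$\tilde P=(f-KP)(x)\,\pi_{U(x)},\qquad P:=\mathbb E\tilde P,\qquad\pi_u:=(1+X_uK_\perp)^{-1}X_u1. \tag{4.2}$$

By the mean ergodic theorem, the sum in the statement converges to $\int f'P$. Put $\chi_M:=\mathbb E\pi_u$ and $g_M:=\chi_M/(1+\chi_M/3)$. Then $P$ is the unique solution of $P=g_M(U,z)(f-\mathcal T_0P)$.

Take in particular $U=u1_{B_1}$, and $f=1$ near $\overline{B_1}$. Then $P=g_M(u,z)1_{B_1}$, so

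$$g_M(u,z)=\lim_{L\to\infty}|B_L|^{-1}\,\mathbb E\langle\Pi1,(D_M-z)^{-1}\Pi1\rangle. \tag{4.3}$$

The functions on the right are Stieltjes transforms of measures of mass at most $u$ supported in $[-CM,CM]$. These measures therefore converge weakly, and $g_M$ extends to a function of the same kind. Both sides of the statement are now analytic and locally bounded on $\mathbb C_+$, by Lemma 3.2. Vitali's theorem removes the restriction on $z$. ∎

*Proof of Theorem 2.1.* For $U=u1_{B_1}$, consider the expected spectral measure of $D$ for the vector $1$, divided by $|B_L|$. It has mass $u$. By Lemma 4.1 and (4.3), its Fourier transform converges locally uniformly as $L\to\infty$. So it converges weakly to a measure of mass $u$, whose Stieltjes transform is $g(u,z)=\lim_Mg_M(u,z)$.

Dilating by $u^{1/3}$ gives

$$g(u,z)=g(z/u), \tag{4.4}$$

where $g=g(1,\cdot)$ is the Stieltjes transform of a probability measure $\mu$. The function $\chi$ maps $\mathbb C_+$ to itself and satisfies $z\chi(z)\to-1$ as $z\to i\infty$, so it is also such a transform. Letting $M\to\infty$ in Proposition 4.1, with Lemmas 4.1 and 3.2, proves the theorem for $k=0$.

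For $k>0$, write $H_N=D-Z_N$, where $Z_N$ has entries $N^{-1}Z(x_i,x_j)$ and $Z(x,y)=(G_k+T)(x-y)$. Approximate $Z$ within $\epsilon\le1$ in $L^2(\Omega^2)$ by a finite sum $Z^\epsilon$ of products of continuous functions. Then $\mathbb E\|Z_N-Z_N^\epsilon\|_{\rm HS}^2\le C\epsilon^2+o(1)$. By the law of large numbers, $\|Z_N^\epsilon\|_{\rm HS}\le C$ with probability tending to one.

For large $\operatorname{Im}z$, expand $(D-Z_N^\epsilon-z)^{-1}$ in powers of $Z_N^\epsilon$. The matrix elements of each term are polynomials in matrix elements of $(D-z)^{-1}$, whose limits we know. Letting $N\to\infty$ and then $\epsilon\to0$, we obtain convergence in probability to the matrix elements of

$$\sum_n\mathcal R(Z\mathcal R)^n=\mathcal R[g(z/U),\mathcal T_k],\qquad\mathcal R:=\mathcal R[g(z/U),\mathcal T_0].$$

Since $|\int f'dP_N|\le C\,\#\omega_N/(N\operatorname{Im}z)$, the convergence holds in $L^2(\mathbb P)$. Vitali's theorem extends it to all $z\in\mathbb C_+$. ∎

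### 4.2. Proof of the limiting absorption principle

Let $\Lambda=B_L$ with $L\ge10$, and let

$$\lambda\in[1,2],\qquad z=E+i\eta,\qquad w=\lambda z,\qquad0<\eta\le\eta_0,$$

with $\eta_0$ small. We use the parameters

$$\mathfrak l=\log(1/\eta),\qquad\ell=\eta^{1/5000},\qquad\epsilon=\ell^{12},\qquad\delta=\epsilon^4,\qquad r=\delta^7.$$

Constants never depend on $L$, $\lambda$ or $\eta$, and they depend on $E$ only when this is indicated.

A law of $\omega\subset\Lambda$ is *admissible* if the cells are independent and each has a density between $1/2$ and $2$ relative to the Poisson process of intensity $\lambda$. Then $\varrho(\omega+x)/\varrho(\omega)\in[1/4,8]$. So Lemma 3.1 applies, and the one-point Mecke formula holds as a two-sided inequality.

We write $\mathbb E^Q$ for the law in which the cell $Q$ is made Poisson and the others are unchanged. On nonnegative functions, $\mathbb E^Q\le2\mathbb E$. Let $N_Q=\#(\omega\cap Q)$, $p=p^\omega$, and

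$$Y:=|\Lambda|^{-1}\,\mathbb E|p|^2,\qquad W:=|\Lambda|+\mathbb E\sum_{\mathcal C}|\mathcal C|\,|p_{\mathcal C}|^2<\infty.$$

For $x\in Q$ we define a cutoff, which depends only on $\omega\cap Q$:

$$v(x)=v_\omega(x):=\min\big\{1,\ (\operatorname{dist}(x,\omega\cup Q^c)/\ell-1)_+\big\}.$$

**Lemma 4.2** (A priori bounds). *For every admissible law the following hold.*

(a) *$W\le C\mathfrak l\,|\Lambda|(1+Y)$. Moreover $Y\ge c_E/\mathfrak l$ for $\eta\le\eta_E$, with $c_E,\eta_E>0$.*

(b) *$\mathbb E\int_\Lambda|\Delta_xF|\,dx\le CW$ and $\mathbb E\int_{\{v<1\}}|\Delta_xF|\,dx\le C\ell^{1/2}W$.*

(c) *If each $R_Q$ is a function of $\omega\cap Q$ with Poisson mean zero and $|R_Q|\le1+N_Q$, then $\sum_Q|\mathbb E^Q[R_QF]|\le CW$.*

*Proof.* Let $Q^+$ be the unit neighborhood of $Q$. For $x\in Q$ we have

$$|1-\langle\varphi_x,KJp\rangle|^2\le\Psi_Q(\omega):=2+C\|KJp\|^2_{L^2(Q^+)},\qquad\mathbb E\sum_Q\Psi_Q\le CW, \tag{4.5}$$

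by (3.5). The left side equals $|\mathcal E_\omega(x)|^2$ when $\operatorname{dist}(x,\omega)\ge2r_0$. Lemma 3.1 therefore gives

$$\mathbb E\sum_{\mathcal C}e^{2|\mathcal C|}\sum_{j\in\mathcal C}|\mathcal E_{\omega\setminus\mathcal C}(j)|^2\le CW, \tag{4.6}$$

with an extra factor $\ell$ for the exceptional clusters.

(a) By (3.1) and (4.6), $\mathbb E\sum e^{2|\mathcal C|}|p_{\mathcal C}|^2\le C\eta^{-2}W$. Splitting at $|\mathcal C|=4\mathfrak l$ gives $W-|\Lambda|\le4\mathfrak l|\Lambda|Y+C\eta^2W$. Hence

$$W-|\Lambda|\le(8\mathfrak lY+\eta)|\Lambda|.$$

If $\{j\}$ is a cluster, then $1=(A_{jj}-w)p_j+\langle\varphi_j,KJp\rangle$, where $A_{jj}$ is a constant. The expected number of such clusters is at least $c|\Lambda|$. Squaring and summing, we get $c|\Lambda|\le C(1+E^2)(W-|\Lambda|)$. Both claims follow.

(b) Let $\mathcal C$ be the cluster of $x$ in $\omega+x$, and let $\omega^\circ=\omega\setminus\mathcal C$. Comparing both $\omega+x$ and $\omega$ with $\omega^\circ$ in (3.1), we find

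$$|\Delta_xF|\le\big(|p_{\mathcal C}^{\omega+x}|+|p^\omega_{\mathcal C\setminus x}|\big)\Big(\sum_{j\in\mathcal C}|\mathcal E_{\omega^\circ}(j)|^2\Big)^{1/2}.$$

Apply the Cauchy–Schwarz inequality for $\mathbb E\int dx$. The integral of $|p_{\mathcal C}^{\omega+x}|^2$ is at most $CW$ by the Mecke formula. So is that of $|p^\omega_{\mathcal C\setminus x}|^2$, because a cluster $\mathcal C'$ of $\omega$ is attached to $x$ only for $x$ in a set of volume at most $v_0|\mathcal C'|$. By the Mecke formula and (4.6), the last sum has integral at most $CW$. This improves to $C\ell W$ on $\{v<1\}$, where $\mathcal C$ is exceptional.

(c) Replace $F(\omega)$ by $F(\omega)-F(\omega\setminus Q)$, and insert the points of $Q$ one at a time. Let $a_n$ be the mean absolute change of $F$ caused by the $n$-th independent uniform point. Then

$$|\mathbb E^Q[R_QF]|\le\sum_{n\ge1}\mathbb E^Q[(1+N_Q)1_{N_Q\ge n}]\,a_n\le C|Q|\sum_{n\ge1}\mathbb P^Q(N_Q=n-1)\,a_n.$$

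The right side is $C\,\mathbb E^Q\int_Q|\Delta_xF|\,dx$, and (b) applies. ∎

We now construct the mixture of pairs, assuming $|E|\le1/\ell$. Fix a real $\zeta\in C_c^\infty(-1,1)$ equal to one near zero, and put

$$\mathfrak h(t):=-\frac1\pi\,\frac{t}{t^2+\epsilon^2}\,\zeta(\epsilon t).$$

Then $|\mathfrak h|+|(t\mathfrak h)'|\le C/\epsilon$ and $|\mathfrak h'|\le C/\epsilon^2$. Moreover,

$$\Big|\int\frac{2\mathfrak h(t)}{t+2m}\,dt-\frac im\Big|\le C\epsilon\,(1+|m|^{-2})\qquad\text{if }\operatorname{Im}m<0. \tag{4.7}$$

Indeed, without $\zeta$ the integral equals $2i/(2m-i\epsilon)$, by residues. The part removed by $\zeta$ has the form $\epsilon u(\epsilon t)$ with $\|u\|_{H^1}\le C$, so its Cauchy transform is uniformly $O(\epsilon)$.

Let $\sigma=(s,\phi,\pm)$ range over $[r/2,r]\times[0,2\pi)\times\{\pm\}$, with the uniform probability measure $d\sigma$. For $|t|\le1/\epsilon$, let $\xi(\sigma,t)$ be the point with spherical coordinates $(s,\vartheta,\phi)$, where

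$$\cos\vartheta=\pm\sqrt{\big(1-4\pi s^3(t-\lambda E)\big)/3}.$$

The right side is close to $\pm1/\sqrt3$, and a direct computation gives

$$T(\xi)=t-\lambda E,\qquad|\partial_t\xi|\le Cr^4,\qquad d\xi=\mathcal J(\xi)\,d\sigma\,dt,\quad\mathcal J\asymp r^6. \tag{4.8}$$

The function $\mathcal J$ of $\xi$ does not depend on $\lambda$. Define $h(\xi):=\mathfrak h(T(\xi)+\lambda E)/\mathcal J(\xi)$ on this shell and $h:=0$ elsewhere. It is real and even.

Let $c_Q$ be a point of $Q$ and put

$$\Gamma(\omega'):=C\ell^{-4}\sum_{j\in\omega'}(1+|j-c_Q|)^{-4}|p_j^{\omega'}|.$$

We choose $C$ so that $|\nabla\mathcal E^{\mathcal C}|\le\Gamma(\omega\cup\mathcal C)$ on $B(x,r)$ whenever $x\in Q$ and $v(x)>0$. For such $x$, and $y=x+\xi(\sigma,t)$, set

$$\mathcal B:=|\mathcal E(x)|+|q_x|+\Gamma(\omega)+\Gamma(\omega+x)+\Gamma(\omega+y)+r^3\,\Gamma(\omega+x+y).$$

We denote by $\operatorname{Av}$ the average over $\sigma$ and $|t|\le1/\epsilon$. The next lemma is deterministic, and it holds however resonant the surrounding configuration is.

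**Lemma 4.3** (Pairs acting as an imaginary atom). *If $v(x)>0$, then*

$$\Big|2\mathcal E(x)\int h(y-x)v(y)\,q_1\,dy-i\,v(x)\Delta_xF\Big|\le C\epsilon\big(|\mathcal E(x)|^2+|q_x|^2\big)+C\epsilon^2\mathfrak l\operatorname{Av}\mathcal B^2.$$

*Proof.* We may assume $\mathcal E(x)\ne0$. Write $m=m_x$.

*Step 1: $q_1$ is almost a logarithmic derivative.* Apply (3.2) to the configuration $\omega+x$ at the point $y$, in the direction $\partial_t\xi$. Since $\partial_tT(\xi)=1$,

$$q_1-q_x=\tfrac12\,\mathsf e\,\partial_t\log S+\partial_t\xi\cdot\nabla(\mathcal E^{xy}-\mathcal E^x)(y). \tag{4.9}$$

The last term is $O(r\mathcal B)$ by (4.8). From (3.3), $\mathcal E^x(x)=-wq_x$ and $\operatorname{Im}w\le r$, we also get

$$\mathsf e=-tq_x+O(r\mathcal B),\qquad\partial_t\mathsf e=-q_x+O(r\mathcal B). \tag{4.10}$$

To bound the logarithm, put $a:=(1+i\eta^3S)^{-1}$ and $\tilde S:=aS$. Since $\operatorname{Im}S\le-\eta$, we have

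$$|a|\le\min\{1,(\eta^3|S|)^{-1/2}\},\qquad\operatorname{Im}\tilde S<0,\qquad|\log\tilde S|\le C\mathfrak l,\qquad\partial_t\log\tilde S=a\,\partial_t\log S.$$

By (3.4), $|(1-a)(q_1-q_x)|=\eta^3|a|\,|b/m|\,|\mathsf e|\le\eta|\mathsf e|$. Multiplying (4.9) by $a$ thus yields

$$q_1=q_x+\tfrac12\,\mathsf e\,\partial_t\log\tilde S+O(r\mathcal B).$$

The cutoff $v$ has Lipschitz constant $1/\ell$. So (4.10) gives

$$\partial_t\big(\mathfrak h\,v(y)\,\mathsf e\big)=-v(x)q_x(t\mathfrak h)'+O(r\epsilon^{-4}\mathcal B).$$

Integrating by parts in $t$, we obtain

$$\int h(y-x)v(y)q_1\,dy=v(x)q_x\iint\Big(\mathfrak h+\tfrac12(t\mathfrak h)'\log\tilde S\Big)d\sigma\,dt+O\big(r\epsilon^{-5}\mathfrak l\operatorname{Av}\mathcal B\big). \tag{4.11}$$

*Step 2: comparison with a pair of zero size.* Let $S_0(t):=-2t-t^2/m$, which lies in the lower half-plane for $t\ne0$. We claim that

$$|q_x\mathcal E(x)|\iint|\log\tilde S-\log S_0|\,d\sigma\,dt\le C\delta\epsilon^{-1}\mathfrak l\operatorname{Av}\mathcal B^2. \tag{4.12}$$

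For $|t|\le1/\epsilon$ we have $|t|\min\{1,\epsilon|t+2m|\}\le|S_0|\le\eta^{-2}$. Hence the set where $|t|<\delta$ or $|t+2\operatorname{Re}m|<\delta$ contributes $O(\delta\mathfrak l)$ to the integral. This suffices, since $|q_x\mathcal E(x)|\le\mathcal B^2$ everywhere.

Off that set, both logarithms are $O(\mathfrak l)$. This disposes of the points $(\sigma,t)$ where $\min\{|q_x|,|\mathcal E(x)|\}\le\delta\mathcal B$, because there $|q_x\mathcal E(x)|\le\delta\mathcal B^2$.

At each remaining point,

$$\delta\le|m|\le1/\delta,\qquad\delta^3\le|S_0|\le\delta^{-2},\qquad|\mathcal E(y)|\ge\delta\mathcal B/2.$$

Put $d_1=\Sigma(y,x)-\Sigma(x,x)$ and $d_2=\Sigma(x,y)-\Sigma(y,y)$. The numbers $d_1q_x$ and $d_2q_y$ are increments of $\mathcal E^x-\mathcal E$ and $\mathcal E^y-\mathcal E$ between $x$ and $y$. Each is therefore at most $r\mathcal B$ in modulus. It follows that $|d_1|\le r/\delta$ and $|d_2|\le2r|m_y|/\delta$. As $m_y-m=d_2-d_1$, we deduce $|m_y-m|\le Cr/\delta^2$.

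Next, $b=m+t'$ with $t'=t+i\operatorname{Im}w-d_1$. Consequently

$$S=m_y-m-2t'-t'^2/m=S_0+O(r\delta^{-3})=S_0\,(1+O(\delta)).$$

The same holds for $\tilde S$. Both $\tilde S$ and $S_0$ lie in the lower half-plane, so their logarithms differ by $O(\delta)$. This proves (4.12).

*Step 3: conclusion.* Multiply (4.11) by $2\mathcal E(x)$ and replace $\tilde S$ by $S_0$. By (4.12), the total error is $O(\epsilon^2\mathfrak l\operatorname{Av}\mathcal B^2)$. Another integration by parts gives

$$\int\Big(\mathfrak h+\tfrac12(t\mathfrak h)'\log S_0\Big)dt=\int\mathfrak h\Big(\frac12-\frac{t}{2(t+2m)}\Big)dt=\int\frac{m\,\mathfrak h}{t+2m}\,dt.$$

The main term is thus $v(x)\mathcal E(x)^2\int2\mathfrak h/(t+2m)\,dt$, and (4.7) finishes the proof. ∎

Let $\theta(x,y;\omega):=h(y-x)v_\omega(x)v_\omega(y)$, and define

$$\Theta_Q(\omega):=\sum_{x\ne y\in\omega\cap Q}\theta(x,y;\omega\setminus\{x,y\})-\lambda^2\iint_{Q^2}\theta(x,y;\omega)\,dx\,dy.$$

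If $|E|>1/\ell$, we set $\Theta_Q:=0$ instead. This is a real function of $\omega\cap Q$ with Poisson mean zero. In a nonzero term of the sum, $x$ has exactly one other point within distance $\ell$, so there are at most $C\ell^{-3}$ such terms. Hence

$$|\Theta_Q|+|\partial_\lambda\Theta_Q|\le C\ell^{-4}r^{-6}\epsilon^{-2}\le C\eta^{-1/2}. \tag{4.13}$$

**Proposition 4.2** (Compensation). *Let $I:=\sum_Q\mathbb E^Q\int_Q\Delta_xF\,dx$. For every admissible law and $|E|\le1/\ell$,*

$$\Big|\sum_Q\mathbb E^Q[\Theta_QF]-i\lambda^2I\Big|\le C\ell^{1/2}W.$$

*Proof.* By the Mecke formula, (3.1) and the symmetry of $\theta$,

$$\mathbb E^Q[\Theta_QF]=\lambda^2\,\mathbb E^Q\iint\theta\,\big(F(\omega+x+y)-F(\omega)\big)=\lambda^2\,\mathbb E^Q\iint2\theta\,q_1\mathcal E(x).$$

Apply Lemma 4.3. The main term is $i\lambda^2\mathbb E^Q\int v^2\Delta_xF$. By Lemma 4.2(b), replacing $v^2$ by $1$ costs $C\ell^{1/2}W$ in total.

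It remains to sum the errors. Since a cell meets boundedly many clusters,

$$\sum_Q\Big(\sum_{j\in Q}|p_j|\Big)^2\le C\sum_{\mathcal C}|\mathcal C||p_{\mathcal C}|^2,\qquad\text{whence}\qquad\sum_Q\mathbb E\,\Gamma(\omega)^2\le C\ell^{-8}W.$$

Write $[\,\cdot\,]:=\sum_Q\mathbb E^Q\int_{Q\cap\{v>0\}}(\cdot)\,dx$. The Mecke formula gives $[|q_x|^2]\le CW$. On $\{v>0\}$, the field $\mathcal E(x)$ differs from $1-\langle\varphi_x,KJp\rangle$ by at most $C\Gamma(\omega)$. So $[|\mathcal E(x)|^2]\le C\ell^{-8}W$, by (4.5).

For the terms with inserted points, use $r^6\operatorname{Av}(\cdot)\le C\int_{|y-x|\le r}(\cdot)\,dy$ and the Mecke formula. Each is bounded by $C\sum_Q\mathbb E^Q[n_Q\Gamma(\omega)^2]$, where $n_Q$ counts the points of $Q$ with at most one other point within distance $\ell/2$. Since $n_Q\le C\ell^{-3}$, we get $[\operatorname{Av}\mathcal B^2]\le C\ell^{-11}W$. The errors thus total at most $C(\epsilon\ell^{-8}+\epsilon^2\mathfrak l\ell^{-11})W\le C\ell W$. ∎

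*Proof of Theorem 2.2, items 1 and 2.* Fix $E_0>0$ and let $|E|\ge E_0$. Constants, including $\eta_0$, may now depend on $E_0$.

*The deformation.* Fix $\eta_*\in(0,\eta_0)$. For $\eta\in[\eta_*,\eta_0]$, give the cell $Q$ the density

$$\rho_Q:=1+\frac1{\lambda E}\int_{\eta_*}^\eta\Theta_Q^{\eta'}\,d\eta'$$

relative to the Poisson process of intensity $\lambda$. Here $\Theta_Q^{\eta'}$ is built with the parameters of $\eta'$. By (4.13), $|\rho_Q-1|+|\partial_\lambda\rho_Q|\le C\eta^{1/2}$, so the product law is admissible. Under this law, put

$$\Phi(\eta,\lambda):=|\Lambda|^{-1}\,\mathbb EF,\qquad\text{at }w=\lambda(E+i\eta).$$

Then $\operatorname{Im}\Phi=\lambda\eta Y$, $|\Phi|\le C\sqrt Y$ and $Y\le C\eta^{-2}$. At $\eta=\eta_*$ the law is Poisson, so (4.4) gives

$$\lim_{L\to\infty}\Phi(\eta_*,\lambda)=g(E+i\eta_*)\qquad\text{for every }\lambda. \tag{4.14}$$

We now differentiate. For a.e. $\eta$,

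$$\begin{aligned}|\Lambda|\,\partial_\eta\Phi&=i\lambda\,\mathbb E\,\partial_wF+(i\lambda/E)\,I+O(\ell^{1/2}W),\\ |\Lambda|\,\lambda\partial_\lambda\Phi&=\lambda z\,\mathbb E\,\partial_wF+\lambda I+O(\eta^{1/2}W).\end{aligned}$$

The first line follows from Proposition 4.2 when $|E|\le1/\ell$, and from $|I|\le CW$ otherwise. For the second, applying $\lambda\partial_\lambda$ to the law of a cell produces the signed density $(N_Q-\lambda|Q|)\rho_Q+\lambda\partial_\lambda\rho_Q$. Its part $N_Q-\lambda|Q|$ gives $\lambda I$ by the Mecke formula. The rest is controlled by Lemma 4.2(c).

Eliminate $\mathbb E\,\partial_wF$, and use $|1/z-1/E|\le C\eta$ and Lemma 4.2(a). With $\gamma=1/15000$, the result is

$$\Big|\partial_\eta\Phi-\frac iz\,\lambda\partial_\lambda\Phi\Big|\le C\eta^\gamma(1+Y).$$

For $\psi\in C_c^\infty(1,2)$, let $\Phi_\psi(\eta):=\int\psi\,\Phi\,d\lambda$. Integration by parts in $\lambda$ gives

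$$|\Phi_\psi'|\le C\eta^\gamma\int|\psi|(1+Y)\,d\lambda+C|\Phi_{(\lambda\psi)'}|. \tag{4.15}$$

*Upper bound.* Let $\phi\not\equiv0$ be the square of a real function in $C_c^\infty(1,2)$, so that $|(\lambda\phi)'|\le C\sqrt\phi$. The function $y:=\operatorname{Im}\Phi_\phi$ satisfies $y\ge\eta\int\phi Y$. By (4.15),

$$|y'|\le C\eta^\gamma(1+y/\eta)+C\sqrt{y/\eta}\le C\eta^{\gamma-1}(1+y).$$

Since $y(\eta_0)\le C$, Gronwall's inequality gives $y\le C$ on $[\eta_*,\eta_0]$, uniformly in $\eta_*$ and $L$. For any $\psi$ supported in $\{\phi>0\}$, (4.15) now yields $|\Phi_\psi'|\le C_\psi\eta^{\gamma-1}$. Together with (4.14), this gives

$$\Big|\Phi_\psi(\eta)-g(E+i\eta_*)\int\psi\Big|\le C_\psi\,\eta^\gamma\qquad\text{on }[\eta_*,\eta_0], \tag{4.16}$$

provided $L$ is large, depending on $E$, $\eta_*$ and $\psi$. Fix such a $\psi\ge0$ with $\int\psi=1$.

*Continuity.* Let $\eta_1<\eta_2\le\eta_0^8$ and $\eta=\eta_2^{1/8}$. At level $\eta$, the densities obtained from $\eta_*=\eta_1$ and from $\eta_*=\eta_2$ differ by $O(\eta_2^{1/2})$. Interpolate linearly between them and apply Lemma 4.2(a),(c). The two values of $\Phi$ differ by $O(\eta_2^{1/2}\eta^{-3})$. Thus (4.16) implies

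$$|g(E+i\eta_1)-g(E+i\eta_2)|\le C\eta_2^{\gamma/8},\qquad\text{uniformly in }|E|\ge E_0.$$

Recall that $|g'(z)|\le(\operatorname{Im}z)^{-2}$, and that $g$ vanishes at infinity in every half-plane $\operatorname{Im}z\ge\eta>0$. Hence $g$ has a locally Hölder extension to $\overline{\mathbb C_+}\setminus\{0\}$, which vanishes at infinity.

*Positivity.* The function $(\lambda\psi)'$ has integral zero, so (4.16) gives $|\Phi_{(\lambda\psi)'}|\le C\eta^\gamma$. Insert this in (4.15), and use $Y\ge c_E/\mathfrak l$. For $\eta_*\le\eta\le\eta_E$ we find

$$|\Phi_\psi'|\le C_E\,\eta^{\gamma-1}\log(1/\eta)\,\operatorname{Im}\Phi_\psi .$$

The coefficient is integrable at zero. Therefore $\operatorname{Im}\Phi_\psi(\eta_*)\ge c'_E\operatorname{Im}\Phi_\psi(\eta_E)\ge c''_E>0$, where the last step uses the lower bound on $Y$ again. Letting $L\to\infty$ and then $\eta_*\to0$ gives $\operatorname{Im}g(E)>0$. In particular $g$ never equals $3$, and $\chi=g/(1-g/3)$ has the properties claimed. ∎

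### 4.3. Proof of the absolute continuity

By item 1, it remains to exclude an atom of $\nu$ at zero. In this subsection $\omega$ is a unit Poisson process on $\mathbb R^3$. A *stationary vector* is a family $u_j=u(\tau_j\omega)$, $j\in\omega$, such that $\|u\|^2:=\mathbb E\sum_{j\in[0,1]^3}|u_j|^2<\infty$.

**Lemma 4.4.** *For $z\in\mathbb C_+$, let $p^L(z)=(D_{\omega\cap B_L}-z)^{-1}1$. There is a stationary vector $u(z)$ such that $L^{-3}\,\mathbb E\sum_{j\in B_L}|p_j^L(z)-u_j(z)|^2\to0$.*

*Proof.* In the Banach space of families $(p^L)_{L\ge1}$ with norm $\sup_L\|p^L\|_2$, those having this property form a closed subspace. Consider first the truncated system, with $\operatorname{Im}z$ large. By (4.2), the unfolded field $f_L-KJp$ converges to a limit which equals $(1-g_M/3)(1-K_\perp\pi_1)$ for $x\in B_1$, independently of $x$. By (4.1), $p$ is obtained from this field by a bounded, translation covariant operation of finite range. So it belongs to the subspace. Analyticity in $z$ extends this to $\mathbb C_+$, and Lemma 4.1 removes the truncation. ∎

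*Proof of Theorem 2.2, item 3.* Suppose that $\nu(\{0\})>0$. Then $1/g(i\eta)=\frac13+O(\eta)$, so $\operatorname{Im}g(i\eta)=O(\eta)$ and $\int t^{-2}d\mu<\infty$. By Lemma 4.4 and the spectral theorem,

$$\|u(i\eta)-u(i\eta')\|^2=\int\Big|\frac1{t-i\eta}-\frac1{t-i\eta'}\Big|^2d\mu,\qquad\|\operatorname{Im}u(i\eta)\|^2=\int\frac{\eta^2\,d\mu}{(t^2+\eta^2)^2}.$$

Hence $u(i\eta)$ converges to a *real* stationary vector $u$, with $\|u\|^2=\int t^{-2}d\mu>0$. By ergodicity, $u(\omega)\not\equiv0$ a.s.

Averaging over the center of the ball, we can choose $\eta_n\to0$ and balls $\Lambda_n\supset B_n$ with the following property. The vectors $u^n:=(D_{\omega\cap\Lambda_n}-i\eta_n)^{-1}1$, extended by zero, satisfy

$$\sum_n\mathbb E\,\delta_n<\infty,\qquad\delta_n(\omega):=\sum_{j\in\omega}(1+|j|)^{-4}|u_j^n-u_j|^2.$$

So $\delta_n(\omega)\to0$ a.s. By the Mecke formula, a.s. $\delta_n(\omega+x)\to0$ for a.e. $x$ and in $L^1_{\rm loc}(dx)$. We attach an index $n$ to the quantities of Section 3.1 for $\omega\cap\Lambda_n$ and $w=i\eta_n$.

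Subtract from $\mathcal E_n(x)$ the equation at one fixed atom $j_0$. The remaining sum has coefficients $T(x-j)-T(j_0-j)=O(|j|^{-4})$. Therefore $\mathcal E_n$ converges, locally uniformly off $\omega$, to a real harmonic function $\mathcal E$. This function is singular wherever $u_j\ne0$, so its zero set has measure zero.

*Claim.* Almost surely, the following holds on every component $O$ of $\{x\notin\omega:\mathcal E(x)\ne0\}$. If $m_n$ has a finite limit on a subset of positive measure, then $m_n\to m$ a.e. on $O$, where $m$ is real, has constant sign, and satisfies $\log|m|\in H^1_{\rm loc}(O)$.

Indeed, $1/m_n(x)$ converges a.e. to the real number $u_x(\omega+x)/\mathcal E(x)$. By (3.2) and the convergence of $\delta_n$, the gradient of $\log m_n$ is bounded in $L^2_{\rm loc}(O)$. Under the hypothesis, $\log m_n$ converges on a set of positive measure. So it is bounded in $H^1_{\rm loc}(O)$, by the Poincaré inequality. The imaginary part of its limit is an $H^1_{\rm loc}$ function with values in $\{0,-\pi\}$, hence constant. This proves the claim. By the Mecke formula, it also holds for $\omega+x$, for a.e. $x$.

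Since $u\ne0$, with positive probability there is a ball $B$ on which $\mathcal E\ne0$ and the conclusion of the claim holds. Fix a typical $x\in B$, which is in particular a Lebesgue point of $\log|m|$. Let $\mathsf e$ be the limit field of $\omega+x$, and let $q_x=\mathcal E(x)/m(x)$. By (3.3), $b_n$ converges to the real function $b:=(\mathcal E-\mathsf e)/q_x$, and $b-T(\cdot-x)$ is harmonic in $B$. Moreover, for a.e. $y\in B$,

$$m(x)\lim_nS_n(y)=m(x)m(y)-b(y)^2,\qquad\frac{\mathsf e(y)}{\mathcal E(x)}=\frac{\mathcal E(y)}{\mathcal E(x)}-\frac{b(y)}{m(x)}.$$

In particular $\mathsf e\ne0$ wherever $b/m(x)\le0$.

Take a small open cone with vertex $x$ on which $b(y)/m(x)\le-c|y-x|^{-3}$. It lies in one component $O'$ of $\{\mathsf e\ne0\}$. Since $x$ is a Lebesgue point, $m(x)m(y)<b(y)^2$ on a subset of the cone of positive measure. The claim for $\omega+x$ says that $\lim S_n$ has constant sign on $O'$. Hence

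$$0<m(x)m(y)<b(y)^2\qquad\text{for a.e. }y\in O'\cap B. \tag{4.17}$$

Follow a small circle around $x$, from this cone to a direction in which $T$ has the opposite sign. The first zero $y_0$ of $b$ along the way belongs to $O'$. Being harmonic and nonconstant, $b$ changes sign near $y_0$. So it vanishes somewhere on each of a family of parallel segments in $O'\cap B$ of positive measure. By (4.17), $\log|m|$ is essentially unbounded on almost all of them. But an $H^1$ function is bounded on almost every such segment, a contradiction.

Thus $\nu(\{0\})=0$ and $\nu$ is absolutely continuous. Finally,

$$\eta|\chi(E+i\eta)|\le\nu([E-\sqrt\eta,E+\sqrt\eta])+\sqrt\eta,$$

which tends to zero uniformly in $E$. ∎

### 4.4. Proof of the lossless limit

*Proof of Corollary 2.1.* Equip $\mathbb C^{\omega_N}$ with the weight $1/N$, and let $\mathcal W_Na=(\mathcal Wa)|_{\omega_N}$. Then $\operatorname{Im}H_N=-\mathcal W_N\mathcal W_N^*$. This matrix is negative definite, since the functions $e^{-ikn\cdot x_j}$ are linearly independent on $S^2$, by Rellich's lemma. So $\mathcal S_N$ is analytic on $\overline{\mathbb C_+}$. Expanding the square gives

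$$\|\mathcal S_N(z)a\|^2=\|a\|^2-4\operatorname{Im}z\,\|p\|^2.$$

Thus $\mathcal S_N$ is a contraction. For real $z$ it is unitary, being an isometry that differs from the identity by finite rank.

Since $\inf_\Omega U>0$, Section 4.2 shows that $z\mapsto g(z/U)\in L^\infty(\Omega)$ is continuous on $\overline{\mathbb C_+}\setminus\{0\}$, with imaginary part locally bounded away from zero. By Lemma 3.2, $\mathcal S$ is defined and continuous there. The same expansion gives

$$\|a\|^2-\|\mathcal S(E)a\|^2=4\int_\Omega\operatorname{Im}\chi(E/U)\,|f+\mathcal G_kP|^2\,dx.$$

If this vanishes, then $P=0$ and $\mathcal Wa=0$ a.e. on $\Omega$. Since $\mathcal Wa$ is real analytic, this forces $a=0$.

By Theorem 2.1, $\langle a',\mathcal S_N(z)a\rangle\to\langle a',\mathcal S(z)a\rangle$ for $z\in\mathbb C_+$. Both functions are bounded and analytic, so they are the Poisson integrals of their boundary values. This proves the convergence when $\phi$ is a Poisson kernel. Such kernels span a dense subspace of $L^1(\mathbb R)$, and the uniform bound gives the general case. ∎
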